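# A short proof of the almost sure limit theorem on Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the almost sure limit theorem of Azmoodeh and Nourdin for multiple Wiener–Itô integrals with an arbitrary limit law. It uses only the product formula, the chain rule and the Gaussian Poincaré inequality. It shows that one of the two hypotheses of the theorem can be deleted, and it closes a gap in the original argument.

## 1. The result and its background

Let $I_q$ be the multiple Wiener–Itô integral of order $q$ with respect to an isonormal Gaussian process $W$ over a real separable Hilbert space $\mathfrak H$. A sequence $(G_n)$ satisfies an *almost sure limit theorem* (ASLT) with limit $\mu$ if, almost surely,
$$
\frac1{\log n}\sum_{k=1}^n\frac1k\,\delta_{G_k}\ \longrightarrow\ \mu\qquad\text{weakly.}
$$

**Theorem 1.** *Fix $q\ge1$, and let $G_n=I_q(g_n)$ converge in law to a probability measure $\mu$. If*
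$$
\sum_{n\ge2}\frac1{n\log^3n}\operatorname{Var}\Big(\sum_{k=1}^n\frac{G_k^2}{k}\Big)<\infty, \tag{B2}
$$
*then $(G_n)$ satisfies an ASLT with limit $\mu$.*

**Previous work.** Bercu, Nourdin and Taqqu [3] gave a criterion for Gaussian $\mu$. For general $\mu$, the best previous result I know is the main theorem of Azmoodeh and Nourdin [1]. It is Theorem 1 for $q\ge2$, under the additional hypothesis
$$
\sup_{|t|\le R}\sum_{n\ge2}\frac1{n\log^3n}\Big|\sum_{k=1}^n\frac{\phi_k(t)-\phi(t)}k\Big|^2<\infty\quad\text{for all }R>0, \tag{B1}
$$
where $\phi_k$ and $\phi$ are the characteristic functions of $G_k$ and $\mu$.

The argument in [1] is the only earlier one I know. It rests on two imported results.

- The first is the Ibragimov–Lifshits criterion [7]. It gives the ASLT when, for all $R>0$,
$$
\sup_{|t|\le R}\sum_{n\ge2}\frac{\mathbb E|\Delta_n(t)|^2}{n\log n}<\infty,\qquad
\Delta_n(t)=\frac1{\log n}\sum_{k=1}^n\frac{e^{itG_k}-\phi(t)}k. \tag{IL}
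$$
- The second is a covariance inequality of Nourdin, Nualart and Peccati [9, Proposition 3.1]. Its proof uses multiple Skorohod integrals, Meyer's inequalities, the Faà di Bruno formula, hypercontractivity, and a formula of Nourdin and Rosiński [11] for the covariance of squares.

**What is new.**

1. The proof below uses neither of these results. They are replaced by a fourth-moment bound for weighted averages (Lemma 3) and a telescoping sum.
2. Hypothesis (B1) is removed, so no rate of convergence in law is needed.
3. A gap is closed. The covariance inequality used in [1] lacks a square root, and the conclusion drawn from it, that (B1) and (B2) imply (IL), is false. Section 5 gives a counterexample.

The whole proof of Theorem 1 is in Section 3. Section 4 recovers the main application in [1].

**Credit for the ingredients.** Lemma 2 combines computations from [11, Lemma 2.2 and the proof of Theorem 3.4], which go back to [12, 14]; we prove it in full. The passage from the $L^2$ to the $L^4$ Poincaré inequality is standard. Lipschitz test functions were used for almost sure central limit theorems by Lacey and Philipp [8], and together with Poincaré-type variance bounds in, for example, [2, 4]. The last step is a variant, without subsequences, of a lemma of Davenport, Erdős and LeVeque [5].

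## 2. Textbook facts

We use the following facts from [10, Chapter 2]. Kernels $f,g\in\mathfrak H^{\odot q}$ are viewed as symmetric arrays in a fixed orthonormal basis of $\mathfrak H$. Their contraction is
$$
(f\otimes_rg)(a,d)=\sum_bf(a,b)\,g(b,d),
$$
where $b$ runs over $r$-tuples of indices and $a,d$ are $(q-r)$-tuples. A tilde denotes symmetrization.

**Isometry and product formula.** Integrals of different orders are orthogonal, $\mathbb E[I_q(f)^2]=q!\,\|f\|^2$, and
$$
I_q(f)I_q(g)=\sum_{r=0}^qT_r,\qquad T_r=r!\binom qr^2I_{2q-2r}(f\,\widetilde\otimes_r\,g). \tag{1}
$$

**Derivative.** The Malliavin derivative $DI_q(f)$ has coordinates $qI_{q-1}(f(\cdot,i))$. If $Y$ lies in the domain $\mathbb D^{1,2}$ of $D$ and $\varphi$ is $C^1$ with bounded derivative, then $\varphi(Y)\in\mathbb D^{1,2}$ and $D\varphi(Y)=\varphi'(Y)DY$.

**Poincaré inequality.** For $Y\in\mathbb D^{1,2}$ we have $\operatorname{Var}Y\le\mathbb E\|DY\|^2$. In terms of the chaos components $Y_j$ of $Y$, this just says $\sum_{j\ge1}\mathbb EY_j^2\le\sum_{j\ge1}j\,\mathbb EY_j^2$.

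## 3. The proof

**Lemma 2.** *If $F=I_q(f)$ and $G=I_q(g)$, then $\mathbb E\big[\langle DF,DG\rangle^2\big]\le q^2\operatorname{Cov}(F^2,G^2)$.*

*Proof.* Apply the product formula to each term of $\langle DF,DG\rangle=q^2\sum_iI_{q-1}(f(\cdot,i))\,I_{q-1}(g(\cdot,i))$. Since $q^2(r-1)!\binom{q-1}{r-1}^2=r\cdot r!\binom qr^2$, this gives $\langle DF,DG\rangle=\sum_{r=1}^qrT_r$, with $T_r$ as in (1). By orthogonality,
$$
\mathbb E\big[\langle DF,DG\rangle^2\big]\le q^2\sum_{r=1}^q\mathbb ET_r^2=q^2\big(\mathbb E[F^2G^2]-\mathbb ET_0^2\big).
$$
It remains to show that $\mathbb ET_0^2\ge\mathbb EF^2\,\mathbb EG^2$. We have
$$
\mathbb ET_0^2=(2q)!\,\|f\,\widetilde\otimes\,g\|^2=\sum_{\sigma\in S_{2q}}\big\langle f\otimes g,(f\otimes g)^\sigma\big\rangle,
$$
where $\sigma$ permutes the $2q$ arguments. If $\sigma$ moves exactly $r$ of the first $q$ positions into the last $q$, then by the symmetry of $f$ and $g$ its term is
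$$
\sum_{a,b,c,d}f(a,b)\,g(c,d)\,f(a,c)\,g(b,d)=\|f\otimes_rg\|^2\ge0.
$$
Here $b,c$ are $r$-tuples and $a,d$ are $(q-r)$-tuples. The $q!^2$ permutations with $r=0$ already contribute $q!^2\|f\|^2\|g\|^2=\mathbb EF^2\,\mathbb EG^2$. ∎

**Lemma 3.** *Let $G_1,\dots,G_n$ lie in the $q$th chaos, let $w_1,\dots,w_n\ge0$ have sum $1$, and let $\varphi\in C^1(\mathbb R)$ satisfy $|\varphi|,|\varphi'|\le1$. Then $Z=\sum_kw_k\big(\varphi(G_k)-\mathbb E\varphi(G_k)\big)$ satisfies*
$$
\mathbb EZ^4\le18q^2\operatorname{Var}\Big(\sum_kw_kG_k^2\Big).
$$

*Proof.* The variable $Z$ is centered. It is also bounded, so the chain rule gives $D(Z^2)=2Z\,DZ$. Apply the Poincaré inequality to $Z^2$ and to $Z$, and use $4xy\le\frac12x^2+8y^2$:
$$
\mathbb EZ^4=\operatorname{Var}(Z^2)+(\operatorname{Var}Z)^2
\le4\,\mathbb E\big[Z^2\|DZ\|^2\big]+\big(\mathbb E\|DZ\|^2\big)^2
\le\tfrac12\mathbb EZ^4+9\,\mathbb E\|DZ\|^4 .
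$$
Thus $\mathbb EZ^4\le18\,\mathbb E\|DZ\|^4$. By the chain rule and Jensen's inequality for the weights $w_kw_l$,
$$
\|DZ\|^4=\Big(\sum_{k,l}w_kw_l\,\varphi'(G_k)\varphi'(G_l)\langle DG_k,DG_l\rangle\Big)^2\le\sum_{k,l}w_kw_l\langle DG_k,DG_l\rangle^2 .
$$
By Lemma 2, the right side has expectation at most $q^2\sum_{k,l}w_kw_l\operatorname{Cov}(G_k^2,G_l^2)=q^2\operatorname{Var}\big(\sum_kw_kG_k^2\big)$. ∎

**Proof of Theorem 1.** Fix $\varphi$ as in Lemma 3 and put
$$
L_n=\sum_{k\le n}\frac1k,\qquad a_n=\frac1{nL_n},\qquad
\xi_k=\varphi(G_k)-\mathbb E\varphi(G_k),\qquad Z_n=\frac1{L_n}\sum_{k\le n}\frac{\xi_k}k .
$$
Apply Lemma 3 with $w_k=1/(kL_n)$. Since $L_n\sim\log n$, hypothesis (B2) gives $\sum_na_n\mathbb EZ_n^4<\infty$. Hence $\sum_na_nZ_n^4<\infty$ almost surely. Fix an outcome for which this holds. As $\sum_na_n=\infty$, we have $\liminf_n|Z_n|=0$.

Next, $Z_n-Z_{n-1}=a_n(\xi_n-Z_{n-1})$ has absolute value at most $4a_n$. By convexity of $x\mapsto|x|^5$,
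$$
|Z_n|^5-|Z_{n-1}|^5\le5Z_n^4\,|Z_n-Z_{n-1}|\le20\,a_nZ_n^4 .
$$
Summing, we get for every $m$
$$
\sup_{n\ge m}|Z_n|^5\le|Z_m|^5+20\sum_{n>m}a_nZ_n^4 .
$$
The right side has lower limit $0$ as $m\to\infty$, so $Z_n\to0$.

Let $\mu_n=L_n^{-1}\sum_{k\le n}k^{-1}\delta_{G_k}$. Since $\mathbb E\varphi(G_k)\to\int\varphi\,d\mu$, we obtain almost surely
$$
\int\varphi\,d\mu_n=Z_n+\frac1{L_n}\sum_{k\le n}\frac{\mathbb E\varphi(G_k)}k\ \longrightarrow\ \int\varphi\,d\mu .
$$
Apply this to a countable family of such $\varphi$ spanning a dense subspace of $C_0(\mathbb R)$. Then almost surely $\mu_n\to\mu$ vaguely, and hence weakly, because all these measures are probability measures. Since $L_n/\log n\to1$, the theorem follows. ∎

## 4. Hermite variations of fractional Brownian motion

Fix $q\ge2$. Let $B$ be a fractional Brownian motion with Hurst index $H\in(1-\frac1{2q},1)$, and let $H_q$ be the $q$th Hermite polynomial. Put
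$$
V_n=\sum_{i=1}^nH_q(B_{i+1}-B_i),\qquad \sigma_n^2=\operatorname{Var}V_n,\qquad G_n=V_n/\sigma_n .
$$
By the classical theorem of Dobrushin–Major and Taqqu [6, 13], $G_n$ converges in law to the Hermite distribution $\mu_{H,q}$. The following corollary is the main application in [1]. We need no rate for this convergence and no information about the density of $\mu_{H,q}$.

**Corollary 4.** *The sequence $(G_n)$ satisfies an ASLT with limit $\mu_{H,q}$.*

*Proof.* Constants may depend on $H$ and $q$. Put $\alpha=2-2H$, so that $0<q\alpha<1$. Write $B_{i+1}-B_i=W(e_i)$, where $\langle e_i,e_j\rangle=\rho(i-j)$ and
$$
\rho(j)=\tfrac12\big(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H}\big)\asymp(1+|j|)^{-\alpha}.
$$
Then $G_k=I_q(g_k)$ with $g_k=\sigma_k^{-1}\sum_{i\le k}e_i^{\otimes q}$. Moreover,
$$
\sigma_k^2=q!\sum_{i,j\le k}\rho(i-j)^q\ge c\,k^{2-q\alpha},\qquad
\sum_{|j|<k}\rho(j)^m\le Ck^{1-m\alpha}\quad(0\le m\le q).
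$$
For $l\le k$ and $1\le r\le q$,
$$
\|g_k\otimes_rg_l\|^2=\frac1{\sigma_k^2\sigma_l^2}\sum_{j,j'\le l}\rho(j-j')^{q-r}\sum_{i\le k}\rho(i-j)^r\sum_{i'\le k}\rho(i'-j')^r\rho(i'-i)^{q-r}.
$$
Since $x^ry^{q-r}\le x^q+y^q$ for $x,y>0$, the innermost sum is at most $Ck^{1-q\alpha}$. Therefore
$$
\|g_k\otimes_rg_l\|^2\le C\,\frac{l^{2-(q-r)\alpha}\,k^{1-r\alpha}\,k^{1-q\alpha}}{(kl)^{2-q\alpha}}=C\,(l/k)^{r\alpha}.
$$
The expansions of $\mathbb E[F^2G^2]$ and $\mathbb ET_0^2$ in the proof of Lemma 2 show that $\operatorname{Cov}(F^2,G^2)\le C\sum_{r=1}^q\|f\otimes_rg\|^2$, because symmetrization does not increase norms. Hence
$$
\operatorname{Var}\Big(\sum_{k\le n}\frac{G_k^2}k\Big)\le C\sum_{l\le k\le n}\frac{(l/k)^\alpha}{kl}=O(\log n).
$$
So (B2) holds, and Theorem 1 applies. ∎

## 5. Why the second moment does not suffice

This section is not needed for the proofs above. It refers to the arXiv versions of [1] and [9].

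In [1], condition (IL) is deduced from (B1), (B2) and the inequality
$$
\big|\mathbb Ee^{it(G_k-G_l)}-\phi_k(t)\phi_l(-t)\big|\le c\,|t|\operatorname{Cov}(G_k^2,G_l^2), \tag{2}
$$
which is attributed to [9, Proposition 3.1]. The last step of the proof in [9] bounds $\|f\otimes_rg\|$ by $\operatorname{Cov}(F^2,G^2)$, whereas [11] gives this bound for $\|f\otimes_rg\|^2$. So a square root is missing. This is harmless for the qualitative results of [9], but it matters for (IL).

**Proposition 5.** *For every $q\ge2$, there is a sequence in the $q$th chaos that converges in law and satisfies (B1) and (B2), but satisfies neither (IL) nor (2).*

*Proof.* Let $\eta_k=H_q(N_k)/\sqrt{q!}$ for $k\ge0$, where the $N_k$ are independent standard Gaussian variables. Let $\mu$ be their common law, with characteristic function $\phi$. For $k\ge1$ set
$$
G_k=\eta_k+\varepsilon_k\eta_0,\qquad\varepsilon_k=(\log\log(k+2))^{-1/2}.
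$$
Then $G_k$ converges in law to $\mu$. Comparison with an integral gives $\sum_{k\le n}\varepsilon_k^j/k\sim\varepsilon_n^j\log n$ for $j=1,2$.

Since $\phi_k(t)=\phi(t)\phi(\varepsilon_kt)$, we have $|\phi_k(t)-\phi(t)|\le t^2\varepsilon_k^2/2$. The variances of the $G_k^2$ are bounded, and conditioning on $\eta_0$ gives
$$
\operatorname{Cov}(G_k^2,G_l^2)=\varepsilon_k^2\varepsilon_l^2\operatorname{Var}(\eta_0^2)\qquad(k\ne l).
$$
So the $n$th terms in (B1) and (B2) are $O\big(1/(n\log n\,(\log\log n)^2)\big)$, uniformly for $|t|\le R$. Both conditions hold.

Now fix $t\ne0$ with $\phi(t)\ne0$. By Taylor's formula, $\mathbb E[\eta_0e^{itG_k}]=it\phi(t)\varepsilon_k+O(\varepsilon_k^2)$. By the Cauchy–Schwarz inequality,
$$
\mathbb E|\Delta_n(t)|^2\ge\big|\mathbb E[\eta_0\Delta_n(t)]\big|^2\sim\frac{t^2|\phi(t)|^2}{\log\log n},
$$
so the series in (IL) diverges. Finally, for $l=k+1$ the left side of (2) equals
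$$
|\phi(t)|^2\,\big|\phi((\varepsilon_k-\varepsilon_l)t)-\phi(\varepsilon_kt)\phi(-\varepsilon_lt)\big|\sim t^2|\phi(t)|^2\varepsilon_k^2,
$$
while the right side is $O(\varepsilon_k^4)$. ∎

Thus the theorem of [1] is true as stated, but it cannot be proved in full generality by verifying (IL).
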